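# The Online Steinitz Problem in Normed Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the online Steinitz problem of Russo and Wei (2026), a zero-sum stream of $T$ vectors from a unit ball must be arranged, as it arrives, into an order with small prefix sums. They solved the Euclidean case. For $T\ge d^2$, we determine the optimal randomized discrepancy in every space $\ell_p^d$ and in the operator norm. In the maximum norm it is $\Theta(\sqrt d\log T)$. For an arbitrary norm and a long horizon, the coefficient of $\log T$ is the Banach–Mazur distance to Euclidean space, up to a factor $O(\log^2 d)$. All our lower bounds hold even if the algorithm has unlimited space. The main tool is a vector-valued form of Schmidt's theorem on irregularities of distribution.

## 1 Introduction

The Steinitz lemma [Ste13] holds in every finite-dimensional normed space $X$. In the form due to Grinberg and Sevastyanov [GS80], it says that any zero-sum family in the unit ball $B_X$ has an ordering whose prefix sums have norm at most $d=\dim X$.

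Russo and Wei [RW26] introduced the *online Steinitz problem*. A zero-sum sequence of $T$ vectors in $B_X$ is revealed term by term. Each term must be written at once, and permanently, into a free cell of an array of length $T$. The *prefix discrepancy* is the largest norm of a prefix sum of the completed array. For Euclidean space and $T\ge d^2$, they showed that the optimal randomized guarantee is $\Theta(\log T+\sqrt{d\log T})$. In other norms their algorithm pays a dimension-dependent factor in front of $\log T$, whereas their $\Omega(\log T)$ lower bound is one-dimensional.

**Question.** *Which property of the norm determines the cost of ordering online, and can a longer array reduce that cost?*

We work against an oblivious adversary. Let $\mathrm{OS}(X,T)$ be the infimum of the discrepancy bounds that a randomized algorithm can meet with probability at least $1/2$ on every fixed input. Define $\mathrm{OS}^\infty(X,T)$ in the same way for *insertion algorithms*, which keep a list and may insert each arrival anywhere in it. An insertion algorithm can simulate an array of any length, so $\mathrm{OS}^\infty\le\mathrm{OS}$. Throughout, $c$ and $C$ denote positive absolute constants.

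### 1.1 Our results

**Tight bounds in the classical spaces.** Our main result answers both parts of the question for the $\ell_p$-norms and the operator norm.

**Theorem 1.1.** *Let $d\ge2$ and $T\ge d^2$. Both $\mathrm{OS}(X,T)$ and $\mathrm{OS}^\infty(X,T)$ have the following order.*

| $X$ | Optimal prefix discrepancy |
|---|---|
| $\ell_p^d$, $1\le p\le2$ | $d^{1/p-1/2}\log T+d^{1/p}\sqrt{\log T}$ |
| $\ell_p^d$, $2<p<\infty$ | $d^{1/2-1/p}\log T+\sqrt{d\log T}$ |
| $\ell_\infty^d$ | $\sqrt d\,\log T$ |
| real $r\times r$ matrices, operator norm, $d=r^2$ | $\sqrt r\,\log T+r\sqrt{\log T}$ |

*The implied constants are absolute, except that the upper bound in the second row depends on $p$.*

The third row also shows that the bound $O(\sqrt\kappa\log T)$ for $\kappa$-sparse vectors in [RW26, Corollary 4.4] is optimal whenever it applies and $T\ge\kappa^2$.

**Arbitrary norms.** Let $d_X$ be the Banach–Mazur distance from $X$ to $\ell_2^d$. This is the least $L$ for which some Euclidean norm satisfies $|x|\le\|x\|\le L|x|$. In each row of the table, the coefficient of $\log T$ is $d_X$. This persists in general, up to logarithmic factors in the dimension.

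**Theorem 1.2.** *For every normed space $X$ of dimension $d\ge2$ and every $T\ge d^2$,*
$$
c\,\frac{d_X}{\log^2 d}\,\log T\le \mathrm{OS}^\infty(X,T)\le\mathrm{OS}(X,T)\le C\,d_X\bigl(\log T+\sqrt{d\log T}\bigr).
$$

**A vector-valued Schmidt theorem.** The new work is in the lower bounds. Section 2 turns an insertion algorithm into $m$ planar point sets whose vector of discrepancy functions is small in norm. Section 3 bounds this vector from below. The usual Riesz-product argument estimates its error terms by counting points, which for vectors can overshoot the main term by a factor $\sqrt m$. We instead compare the error terms with the main term itself, using the positivity of the point counts. The upper bounds, in Section 4, come from the algorithm of [RW26].

**What is not proved.** We do not close the $\log^2d$ gap in Theorem 1.2, and we obtain no new bound for the offline Steinitz problem.

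### 1.2 Related work

**The Steinitz lemma.** A recent preprint of OpenAI [Ope26] gives the optimal offline bound $O(\sqrt d)$ in Euclidean space. Bansal and Nikolov [BN26] survey the offline problem in the Euclidean and maximum norms. None of our arguments uses an offline Steinitz bound.

**Online balancing and placement.** The algorithm of [RW26] routes vectors through a binary tree using the subgaussian signers of Kulkarni, Reis and Rothvoss [KRR24] or Aden-Ali [Ade26]. Its placement model is that of online sorting [AABK23], where a constant factor of extra space lowers the competitive ratio from $\Theta(\sqrt T)$ to $T^{o(1)}$. The lower bounds of [RW26] use an array with exactly $T$ cells, so our unlimited-space bound is new in the Euclidean case as well.

**Geometric discrepancy.** Roth [Rot54] and Schmidt [Sch72] proved the sharp planar $L^2$ and $L^\infty$ lower bounds. Halász [Hal81] reproved Schmidt's theorem with a Riesz product and obtained the $L^1$ bound with a complex one. We use both of his products. From [RW26] we take the cyclic input with an unknown stopping time, and the idea of building Haar functions on the successful stopping times. Sharp bounds for the related problem of coloring given points with respect to boxes were recently obtained by Z. Wei [Wei26] and Wengiel [Wen26].

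## 2 The ordering-to-geometry reduction

An insertion algorithm has no fixed positions that could serve as a coordinate. We therefore begin the input with many copies of one vector, and use these copies as a ruler.

### 2.1 The input construction

Let $Y\subset X$ be a hyperplane through the origin, and let $v_1,\dots,v_m\in B_Y$. Write $V\xi=\sum_j\xi_jv_j$ and $\mathbf 1=(1,\dots,1)\in\mathbb R^m$. Choose a unit vector $v_0$ at distance one from $Y$. For $w\in Y$ and $t\in\mathbb R$,
$$
|t|\le\|w+tv_0\|,\qquad \|w\|\le2\|w+tv_0\|. \tag{2.1}
$$

Assume $T\ge16m$ and put $R=\lfloor T/4\rfloor$. Let $n\ge1$ be the largest integer with $m2^{n+1}\le R$, and put $N=2^{n+1}$. Then $n\ge\frac16\log_2(T/m)$. For $s\in[N]$, the input $\mathcal I_s$ has three parts:

1. $R$ *ruler* copies of $v_0$;
2. $s$ cycles $v_1,\dots,v_m$;
3. $T-R-ms$ *closing* copies of $-(Rv_0+sV\mathbf 1)/(T-R-ms)$.

The total is zero. The closing vector lies in $B_X$ because $R+ms\le T/2$.

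### 2.2 The reduction guarantee

Given numbers $y_{ij}\in[0,1]$ for $i\in[N]$ and $j\in[m]$, define $D(s,y)\in\mathbb R^m$ by
$$
D_j(s,y)=\sum_{i\le s}\bigl(\mathbb 1\{y_{ij}\le y\}-y\bigr),\qquad s\in[N],\ y\in[0,1). \tag{2.2}
$$

**Proposition 2.1.** *If $\rho>\mathrm{OS}^\infty(X,T)$, there are numbers $y_{ij}$ and a set $S\subset[N]$ with $|S|=2^n$ such that*
$$
\|VD(s,y)\|\le5\rho\qquad\text{for all } s\in S,\ y\in[0,1).
$$

*Proof.* Take an insertion algorithm with guarantee $\rho$. By averaging, some fixed random tape succeeds on $\mathcal I_s$ for all $s$ in a set $S$ of size $N/2$. Two consecutive prefix sums differ by $v_0$, so $\rho\ge1/2$.

Run this tape on $\mathcal I_N$. Let $Ry_{ij}$ be the number of ruler copies preceding the $i$th copy of $v_j$ in the list. Later insertions do not change this number. For $i\le s$ it is therefore the same on $\mathcal I_s$.

Fix $s\in S$ and $y$, and put $k=\lfloor Ry\rfloor$. Consider the output prefix on $\mathcal I_s$ that ends just before the $(k+1)$st ruler copy. It contains exactly those cycle vectors with $y_{ij}\le y$, and some fraction $z$ of the closing copies. Its sum is
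$$
(k-zR)v_0+V\bigl(D(s,y)+s(y-z)\mathbf 1\bigr).
$$
By (2.1), $|k-zR|\le\rho$, and hence $|y-z|\le(\rho+1)/R$. Using (2.1) again,
$$
\|VD(s,y)\|\le2\rho+\frac{sm}{R}(\rho+1)\le3\rho+1\le5\rho.\qquad\square
$$

## 3 A vector-valued Schmidt theorem

In this section $n,m\ge1$ and $N=2^{n+1}$. The numbers $y_{ij}\in[0,1]$ and the set $S\subset[N]$ of size $2^n$ are arbitrary. We give $\Omega=S\times[0,1)$ the uniform probability measure.

A finitely supported random vector $u\in\mathbb R^m$ defines a seminorm $\|\xi\|_*=\mathbb E|\langle u,\xi\rangle|$. We call $u$ a *$(\lambda,K)$-test* if:

- **(T1)** for some $a>0$, all $\xi$ satisfy $a\|\xi\|_2\le\|\xi\|_*\le Ka\|\xi\|_2$;
- **(T2)** $\|\xi\|_*\ge\lambda$ whenever at least $m/2$ coordinates of $\xi$ equal $1$.

Condition (T1) implies (T2) with $\lambda=a\sqrt{m/2}$.

**Theorem 3.1 (Vector-valued Schmidt theorem).** *The function $D$ in (2.2) has the following properties.*

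*(i) For every $(\lambda,K)$-test $u$,*
$$
\mathbb E_u\sup_\Omega|\langle u,D\rangle|\ge\frac{c\,\lambda n}{\log(2K)}.
$$

*(ii) $\sup_\Omega\|D\|_1\ge c\,m\sqrt n$.*

Part (ii) is Halász's $L^1$ bound restricted to the times in $S$. It will follow from the same computation as part (i).

### 3.1 From points to Haar coefficients

For $1\le l\le n$, split $S$ into *blocks* of $2^l$ consecutive elements. Regard $[0,1)$ as a circle. For a block $Q$ or an arc $I$, let $h_Q$ or $h_I$ equal $-1$ on its first half, $+1$ on its second half, and zero elsewhere. Define
$$
\xi(Q,I)=\operatorname{avg}_{(s,y)\in Q\times I}\;D(s,y)\,h_Q(s)\,h_I(y)\in\mathbb R^m .
$$

We compute this vector one variable at a time. Put
$$
\phi_Q(i)=\operatorname{avg}_{s\in Q}\mathbb 1\{i\le s\}h_Q(s),\qquad w_Q=\sum_i\phi_Q(i),\qquad L_Q=\max Q-\min Q.
$$
Then $0\le\phi_Q(i)\le1/2$, and $\phi_Q(i)=0$ unless $\min Q<i\le\max Q$. Also, $w_Q$ is half the difference between the means of the two halves of $Q$. The blocks of a given size span disjoint intervals of $[N]$. Hence
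$$
\frac{|Q|}4\le w_Q\le\frac{L_Q}2,\qquad \operatorname{avg}_{|Q|=2^l}L_Q\le2^{l+1}. \tag{3.1}
$$

On the circle, the function $y\mapsto\mathbb 1\{z\le y\}-y$ has slope $-1$ and a single unit jump at $z\bmod1$. Its average against $h_I$ over $I$ is $\psi_I(z)-|I|/4$, where $\psi_I$ is the tent on $I$ of height $1/2$. Therefore
$$
\xi(Q,I)=\nu(Q,I)-\beta(Q,I)\mathbf 1, \tag{3.2}
$$
where
$$
\nu_j(Q,I)=\sum_i\phi_Q(i)\psi_I(y_{ij})\ge0,\qquad \beta(Q,I)=\frac{w_Q|I|}4.
$$

For an integer $g\ge0$, choose a uniform block $Q$ of size $2^l$ and, independently, a uniformly placed arc $I$ of length $2^{-l-g-3}$. Denote the resulting random quantities in (3.2) by $\xi_{l,g}$, $\nu_{l,g}$ and $\beta_{l,g}$. By (3.1),
$$
\beta_{l,0}\ge2^{-7},\qquad\mathbb E\beta_{l,g}\le2^{-g-5}. \tag{3.3}
$$

**Lemma 3.2 (Large coefficients).** *For every $l$ and every $(\lambda,K)$-test,*
$$
\mathbb E\|\xi_{l,0}\|_2\ge2^{-9}\sqrt m,\qquad \mathbb E\|\xi_{l,0}\|_*\ge2^{-8}\lambda .
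$$

*Proof.* By (3.1), the expected number of pairs $(i,j)$ with $\phi_Q(i)>0$ and $y_{ij}\in I$ is at most $m2^{l+1}2^{-l-3}=m/4$. With probability at least $1/2$ there are at most $m/2$ such pairs. In that event at least $m/2$ coordinates of $\xi_{l,0}$ equal $-\beta_{l,0}$. Now apply (3.3) and (T2). $\square$

The next lemma is the key estimate. A coefficient on a short arc can be large if many points of one type cluster there. Since the counts are nonnegative, such a cluster also enlarges the coefficients on longer arcs.

**Lemma 3.3 (Decay across scales).** *For every $l$ and every $g\ge1$,*
$$
\mathbb E\|\xi_{l,g}\|_2\le64\cdot2^{-g/2}\,\mathbb E\|\xi_{l,0}\|_2 .
$$

*Proof.* Fix $Q$ and an arc $I$ of length $2^{-l-3}$. Partition the middle half of $I$ into $M=2^{g-1}$ arcs $I_1,\dots,I_M$ of length $2^{-l-g-3}$. On the middle half $\psi_I\ge1/4$, so $\sum_t\psi_{I_t}\le2\psi_I$. It follows that $\sum_t\nu(Q,I_t)\le2\nu(Q,I)$ in every coordinate. These vectors are nonnegative, and hence
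$$
\frac1M\sum_t\|\nu(Q,I_t)\|_2\le\Bigl(\frac1M\sum_t\|\nu(Q,I_t)\|_2^2\Bigr)^{1/2}\le\frac2{\sqrt M}\|\nu(Q,I)\|_2 .
$$
If $I$ is uniformly placed, so is each $I_t$. Thus
$$
\mathbb E\|\nu_{l,g}\|_2\le2^{3/2}2^{-g/2}\,\mathbb E\|\nu_{l,0}\|_2 .
$$

Write $x=\mathbb E\|\xi_{l,0}\|_2$. By (3.3) and Lemma 3.2, $\sqrt m\,\mathbb E\beta_{l,g}\le16\cdot2^{-g}x$ for every $g\ge0$. In particular $\mathbb E\|\nu_{l,0}\|_2\le17x$. For $g\ge1$ we conclude that
$$
\mathbb E\|\xi_{l,g}\|_2\le17\cdot2^{3/2}2^{-g/2}x+16\cdot2^{-g}x\le64\cdot2^{-g/2}x.\qquad\square
$$

### 3.2 Combining the scales

Fix a $(\lambda,K)$-test $u$, and put
$$
q=\lceil2\log_2(256K)\rceil,\qquad\mathcal L=\{1,1+q,1+2q,\dots\}\cap[n],
$$
so that $|\mathcal L|\ge n/q$. Rotate the dyadic grid of the circle by a uniform amount $\theta$, independent of $u$. For $l\in\mathcal L$, define
$$
f_l(s,y)=\sum_{Q,I}\operatorname{sign}\langle u,\xi(Q,I)\rangle\,h_Q(s)h_I(y).
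$$
Here $Q$ runs over the blocks of size $2^l$, $I$ runs over the rotated dyadic arcs of length $2^{-l-3}$, and $\operatorname{sign}0=1$. Thus $f_l$ takes the values $\pm1$.

**Lemma 3.4 (Riesz products).** *For $\gamma\in\mathbb C$ with $|\gamma|\le1$, let $\Psi=\prod_{l\in\mathcal L}(1+\gamma f_l)$. Then*
$$
\Bigl|\mathbb E_{u,\theta}\int_\Omega\langle u,D\rangle(\Psi-1)\Bigr|\ge2^{-9}|\gamma|\,\lambda\,|\mathcal L|.
$$

*Proof.* Put $b_l=\mathbb E\|\xi_{l,0}\|_*$ and expand the product. The terms with one factor contribute exactly $\gamma\sum_{l\in\mathcal L}b_l$.

Consider a product of two or more factors, with least index $l$ and greatest index $l+tq$. Let $Q$ be a block of size $2^l$, and let $I$ be a rotated dyadic arc of length $2^{-l-tq-3}$. On $Q\times I$ we have $f_l=\pm h_Q$ and $f_{l+tq}=\pm h_I$, and every intermediate factor is constant. The product therefore equals $\pm h_Qh_I$ there.

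Consequently, its expected integral against $\langle u,D\rangle$ has absolute value at most $\mathbb E\|\xi_{l,tq}\|_*$. By (T1) and Lemma 3.3,
$$
\mathbb E\|\xi_{l,tq}\|_*\le64K\,2^{-tq/2}\,b_l\le64K(256K)^{-t}b_l .
$$
There are at most $2^{t-1}$ such products for given $l$ and $t$, and each has a coefficient of modulus at most $|\gamma|$. Their total contribution has modulus at most
$$
|\gamma|\sum_{l\in\mathcal L}b_l\sum_{t\ge1}2^{t-1}\,64K(256K)^{-t}\le\frac{|\gamma|}2\sum_{l\in\mathcal L}b_l .
$$
Lemma 3.2 finishes the proof. $\square$

*Proof of Theorem 3.1.* For (i), take $\gamma=1$. Then $\Psi\ge0$. Every nonempty product of the $f_l$ has mean zero by the description above, so $\int\Psi=1$ and $\int|\Psi-1|\le2$. Lemma 3.4 gives
$$
2\,\mathbb E_u\sup_\Omega|\langle u,D\rangle|\ge2^{-9}\lambda n/q .
$$

For (ii), apply Lemma 3.4 to one coordinate $D_j$, with $m=1$, $u=1$ and $\lambda=K=1$. Take $\gamma=\mathrm i/\sqrt{|\mathcal L|}$. Then $|\Psi|=(1+1/|\mathcal L|)^{|\mathcal L|/2}\le\sqrt e$, and hence
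$$
(1+\sqrt e)\int_\Omega|D_j|\ge2^{-9}\sqrt{n/16}.
$$
Summing over $j$ proves (ii). $\square$

### 3.3 The ordering lower bound

**Corollary 3.5.** *Let $\dim X=d\ge2$ and $T\ge d^2$. Let $v_1,\dots,v_m\in B_X$, where $m<d$.*

*(i) If $\varphi$ is a random element of $B_{X^*}$ and $(\varphi(v_j))_{j\le m}$ is a $(\lambda,K)$-test, then $\mathrm{OS}^\infty(X,T)\ge c\lambda\log T/\log(2K)$.*

*(ii) If $\|V\xi\|\ge\mu\|\xi\|_1/m$ for all $\xi$, then $\mathrm{OS}^\infty(X,T)\ge c\mu\sqrt{\log T}$.*

*Proof.* The vectors lie in a hyperplane. If $T\ge16m$, combine Proposition 2.1 with Theorem 3.1, noting that $n\ge\frac1{12}\log_2T$.

If $T<16m$, then $d<16$ and $T<256$. Since $\lambda,\mu\le m$, both claims follow from the trivial bound $\mathrm{OS}^\infty\ge1/2$. $\square$

## 4 Upper bounds

We use two known results. The first collects the estimates for the Russo–Wei router with Aden-Ali's signer. The second is a consequence of Talagrand's majorizing measure theorem.

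**Router estimates** [RW26, Lemmas 2.2–2.4 and Corollary 4.1, with their proofs]. Let $h=\lceil\log_2T\rceil$. There is a randomized algorithm, using exactly $T$ cells, with the following property. On any fixed zero-sum input in the Euclidean unit ball, the $k$th output prefix sum equals $Z_k+W_k$, where for all vectors $x$ and all $s>0$,
$$
\mathbb E e^{\langle x,Z_k\rangle}\le e^{9h|x|^2/2},\qquad \mathbb P\Bigl(|W_k|>h+6\sqrt{h(h+s)}\Bigr)\le e^{-s}.
$$

**Subgaussian comparison** [Tal14; see also Ver18, Section 8.6]. Suppose that $\mathbb E e^{\langle x,Z\rangle}\le e^{|x|^2/2}$ for all $x$, and that $\|\cdot\|\le L|\cdot|$. If $G$ is a standard Gaussian vector, then for all $s>0$,
$$
\mathbb P\Bigl(\|Z\|>C\bigl(\mathbb E\|G\|+L\sqrt s\bigr)\Bigr)\le2e^{-s}.
$$

**Proposition 4.1.** *Let $|\cdot|$ be a Euclidean norm on $X$ with $|x|\le\|x\|\le L|x|$, and let $G$ be standard Gaussian for $|\cdot|$. For $T\ge2$,*
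$$
\mathrm{OS}(X,T)\le C\bigl(L\log T+\mathbb E\|G\|\sqrt{\log T}\bigr).
$$
*This bound is met with probability at least $1-1/T$.*

*Proof.* The inputs lie in the Euclidean unit ball, so we may run the router. Take $s=\log(3T^2)$. Apply the comparison to $Z_k/(3\sqrt h)$, and use $\|W_k\|\le L|W_k|$. Each prefix violates the claimed bound with probability at most $3e^{-s}=T^{-2}$. A union bound completes the proof. $\square$

## 5 Applications

### 5.1 The classical spaces

For $p>2$ we need a standard embedding of Kashin type [Kas77].

**Lemma 5.1.** *For every $d\ge2$ there are an integer $m$ with $cd\le m<d$ and a matrix $A\in\{-1,1\}^{d\times m}$ such that*
$$
\tfrac12\|\xi\|_2\le\tfrac1d\|A\xi\|_1\le2\|\xi\|_2\qquad(\xi\in\mathbb R^m).
$$

*Proof.* For bounded $d$, take $m=1$. Otherwise choose the entries independently at random. For a fixed unit vector $\xi$, Khintchine's inequality places the mean of $\|A\xi\|_1/d$ in $[1/\sqrt2,1]$. This quantity is an average of $d$ independent subgaussian variables. It deviates from its mean by more than $1/20$ with probability at most $2e^{-c'd}$.

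If $m$ is a sufficiently small multiple of $d$, then with positive probability no such deviation occurs on a $1/10$-net of the sphere with at most $21^m$ points. The maximum on the sphere is then at most $1.05/0.9<1.2$. The minimum is at least $1/\sqrt2-0.05-0.12>1/2$. $\square$

*Proof of Theorem 1.1.* In each case, the two parts of Corollary 3.5 give the two terms of the lower bound. The upper bound comes from Proposition 4.1.

**The case $1\le p\le2$.** Take $m=d-1$ and $v_j=e_j$. Let $\varphi=m^{1/p-1}\sum_{j\le m}\varepsilon_je_j^*$, with independent uniform signs. Then $\varphi\in B_{X^*}$. Khintchine's inequality gives (T1) with $a=m^{1/p-1}/\sqrt2$ and $K=\sqrt2$, so $\lambda=m^{1/p-1/2}/2$. Hölder's inequality gives $\mu=m^{1/p}$.

For the upper bound, use $|x|=\|x\|_2$. Then $L=d^{1/p-1/2}$ and $\mathbb E\|G\|_p\le d^{1/p}$.

**The case $2<p\le\infty$.** Let $v_1,\dots,v_m$ be the columns of $d^{-1/p}A$, with $A$ from Lemma 5.1. Let $\varphi$ be a uniformly random coordinate functional. Then (T1) holds with $a=d^{-1/p}/2$ and $K=4$, so $\lambda\ge cd^{1/2-1/p}$. Moreover,
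$$
\|V\xi\|_p\ge\frac{\|A\xi\|_1}d\ge\frac{\|\xi\|_1}{2\sqrt m},
$$
so $\mu=\sqrt m/2$.

For the upper bound, use $|x|=d^{1/p-1/2}\|x\|_2$. Then $L=d^{1/2-1/p}$ and $\mathbb E\|G\|_p\le C\sqrt{d\min\{p,\log d\}}$. When $p=\infty$, the term $\sqrt d\log T$ absorbs the second term.

**The operator norm.** Let $k\ge2$ be the largest power of two not exceeding $r$. The $k\times k$ Kronecker products of
$$
\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad\begin{pmatrix}0&-1\\1&0\end{pmatrix}
$$
are $k^2$ orthogonal matrices, pairwise orthogonal in the trace inner product. Take $m=k^2-1$ of them, padded with zeros. The Frobenius norm of $V\xi$ is $\sqrt k\|\xi\|_2$. Its operator norm is therefore at least $\|\xi\|_2$, and we may take $\mu=\sqrt m$.

Let $\varphi(M)=x^{\mathsf T}My/k$, where $x,y$ are independent uniform sign vectors on the first $k$ coordinates. Two applications of Khintchine's inequality give
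$$
\tfrac12\|V\xi\|_F\le\mathbb E|x^{\mathsf T}(V\xi)y|\le\|V\xi\|_F .
$$
Thus (T1) holds with $a=1/(2\sqrt k)$ and $K=2$, and $\lambda\ge c\sqrt r$.

For the upper bound, use $|M|=\|M\|_F/\sqrt r$. Then $L=\sqrt r$ and $\mathbb E\|G\|\le2r$. $\square$

### 5.2 Arbitrary norms

For a finite-dimensional normed space $Y$, define
$$
\Delta(Y)=\max\Bigl\{\bigl|\det(\varphi_i(x_j))_{i,j\le m}\bigr|^{1/m}:\ m\le\dim Y,\ x_j\in B_Y,\ \varphi_i\in B_{Y^*}\Bigr\}.
$$
Taking $m=1$ shows that $\Delta(Y)\ge1$. We first compare this parameter with $d_Y$.

**Lemma 5.2.** $d_Y\le C\Delta(Y)\log(2\dim Y)$.

*Proof.* For a real matrix $M$, let $\gamma_2(M)$ be the least $\Gamma$ such that $M_{ij}=\langle a_i,b_j\rangle$ with $\|a_i\|_2\le\Gamma$ and $\|b_j\|_2\le1$. Matoušek, Nikolov and Talwar [MNT20] proved that
$$
\gamma_2(M)\le C\log(2\operatorname{rank}M)\,\max_{k}\max_{M'}|\det M'|^{1/k},
$$
where $M'$ runs over the $k\times k$ submatrices.

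Apply this to the matrix $(\varphi(x))$ indexed by finite $1/2$-nets of the unit spheres of $Y^*$ and $Y$. Define the Euclidean norm
$$
|x|=\min\{\|b\|_2:\ \langle a_\varphi,b\rangle=\varphi(x)\text{ for all }\varphi\text{ in the net}\}.
$$
It is at most one on the net in $Y$, so $|x|\le2\|x\|$. Also $\|x\|\le2\max_\varphi|\varphi(x)|\le2\Gamma|x|$. Hence $d_Y\le4\Gamma$. $\square$

A test is now obtained by a volume argument in the spirit of the determinant lower bound of Lovász, Spencer and Vesztergombi [LSV86].

**Lemma 5.3.** *There are $m\le\dim Y$, vectors $v_1,\dots,v_m\in B_Y$, and a random $\varphi\in B_{Y^*}$ such that $(\varphi(v_j))_j$ is a $(\Delta(Y)/400,\,2m^2)$-test.*

*Proof.* Let the $m\times m$ matrix $A=(\varphi_i(x_j))$ attain $\Delta=\Delta(Y)$. Choose $\varphi$ uniformly among the $\varphi_i$. Put $v_j=\alpha_jx_j$, with $\alpha\in[1/2,1]^m$ to be determined. Then
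$$
\|\xi\|_*=\tfrac1m\|A\operatorname{diag}(\alpha)\xi\|_1 .
$$

By Jacobi's identity, a $k\times k$ minor of $A^{-1}$ is, up to sign, a complementary minor of $A$ divided by $\det A$. By the maximality of $\Delta$, its absolute value is at most $\Delta^{m-k}/\Delta^m=\Delta^{-k}$. In particular, all entries of $A$ and $A^{-1}$ lie in $[-1,1]$. This gives
$$
\frac{\|\xi\|_2}{2m^{3/2}}\le\frac{\|\xi\|_\infty}{2m}\le\|\xi\|_*\le\|\xi\|_1\le\sqrt m\,\|\xi\|_2,
$$
which is (T1) with $K=2m^2$.

Put $\lambda=\Delta/400$ and $k=\lceil m/2\rceil$, and choose $\alpha$ uniformly at random. For $J\subset[m]$ of size $k$, let $P_J$ be the projection of $\{\eta:\|A\eta\|_1\le\lambda m\}$ onto the coordinates in $J$. If (T2) fails, then $\alpha_J\in P_J$ for some $J$.

The set $P_J$ is the absolutely convex hull of the columns of $\lambda mA^{-1}$, restricted to the rows in $J$. By Carathéodory's theorem, it is covered by at most $2^m$ cross-polytopes, each generated by $k$ of these columns. The bound on the minors gives
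$$
\operatorname{vol}P_J\le2^m\frac{(2\lambda m)^k}{k!\,\Delta^k}\le2^m\Bigl(\frac{4e\lambda}\Delta\Bigr)^k .
$$
The vector $\alpha_J$ has density $2^k$, and there are at most $2^m$ sets $J$. Thus (T2) fails with probability at most
$$
4^m(8e\lambda/\Delta)^k\le(128e/400)^k<1.\qquad\square
$$

*Proof of Theorem 1.2.* The upper bound is Proposition 4.1 with $L=d_X$ and $\mathbb E\|G\|\le d_X\sqrt d$.

For the lower bound, take any hyperplane $Y\subset X$. Extend an optimal Euclidean norm on $Y$ by declaring $v_0$ to be an orthogonal unit vector. By (2.1), this shows that $d_X\le4d_Y$. Take the test from Lemma 5.3 and extend its functionals to $X$ by the Hahn–Banach theorem. Corollary 3.5(i) and Lemma 5.2 give
$$
\mathrm{OS}^\infty(X,T)\ge\frac{c\,\Delta(Y)\log T}{\log d}\ge\frac{c'\,d_X\log T}{\log^2d}.\qquad\square
$$

## References

[AABK23] A. Aamand, M. Abrahamsen, L. Beretta, L. Kleist. Online sorting and translational packing of convex polygons. *SODA*, 2023.

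[Ade26] I. Aden-Ali. Optimal online discrepancy minimization in linear time. arXiv:2607.04388.

[BN26] N. Bansal, A. Nikolov. *Discrepancy Theory: An Algorithmic and Geometric Perspective.* arXiv:2608.00140.

[GS80] V. S. Grinberg, S. V. Sevastyanov. Value of the Steinitz constant. *Funct. Anal. Appl.* 14, 1980.

[Hal81] G. Halász. On Roth's method in the theory of irregularities of point distributions. In *Recent Progress in Analytic Number Theory*, vol. 2, Academic Press, 1981.

[Kas77] B. S. Kashin. Diameters of some finite-dimensional sets and classes of smooth functions. *Izv. Akad. Nauk SSSR Ser. Mat.* 41, 1977.

[KRR24] J. Kulkarni, V. Reis, T. Rothvoss. Optimal online discrepancy minimization. *STOC*, 2024.

[LSV86] L. Lovász, J. Spencer, K. Vesztergombi. Discrepancy of set-systems and matrices. *European J. Combin.* 7, 1986.

[MNT20] J. Matoušek, A. Nikolov, K. Talwar. Factorization norms and hereditary discrepancy. *Int. Math. Res. Not.*, 2020. arXiv:1408.1376.

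[Ope26] OpenAI. The Euclidean Steinitz–Bergström theorem. Preprint, github.com/openai/math, 2026.

[Rot54] K. F. Roth. On irregularities of distribution. *Mathematika* 1, 1954.

[RW26] M. Russo, J. Wei. The online Steinitz problem. arXiv:2610.16715.

[Sch72] W. M. Schmidt. Irregularities of distribution, VII. *Acta Arith.* 21, 1972.

[Ste13] E. Steinitz. Bedingt konvergente Reihen und konvexe Systeme. *J. Reine Angew. Math.* 143, 1913.

[Tal14] M. Talagrand. *Upper and Lower Bounds for Stochastic Processes.* Springer, 2014.

[Ver18] R. Vershynin. *High-Dimensional Probability.* Cambridge University Press, 2018.

[Wei26] Z. Wei. Tight bounds for Tusnády's problem in the plane. arXiv:2610.08130.

[Wen26] N. Wengiel. Resolving Tusnády's problem. arXiv:2611.06998.
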